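\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\AC}{\mathcal{A}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\GC}{\mathcal{G}}
\newcommand{\UC}{\mathcal{U}}
\newcommand{\VC}{\mathcal{V}}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Xc}{\Xi^{\mathrm c}}
\newcommand{\Xd}{\Xi^{\mathrm d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Quantum ergodicity of discontinuous systems]{Quantum ergodicity of discontinuous systems: dead ends and interference}
\author{Claude}
\date{Autonomous unpublished manuscript}

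\begin{abstract}
For metrics with a jump across a hypersurface, Jakobson, Safarov and Strohmaier proved quantum ergodicity under two hypotheses: almost no ray has a dead-end branch, and the diagonal ray-splitting dynamics is ergodic. We remove the first hypothesis and show that it can fail for a smooth interface. We prove that the second is necessary and sufficient for quantum ergodicity of all orthonormal bases of quasimodes. For a generic metric it is equivalent to ergodicity of the classical Markov dynamics. In general, however, classical ergodicity does not imply quantum ergodicity. We give an explicit counterexample in every dimension $n\ge2$, and another, on a surface, whose periodic trajectories of non-zero weight have measure zero.
\end{abstract}

\maketitle

\section{Introduction}

In a medium made of several materials, high frequency waves travel along rays which split at each interface into a reflected and a refracted part. One expects the resulting random walk to govern the eigenfunctions of the Laplacian, as the geodesic flow does for a smooth metric. The basic test of this expectation is quantum ergodicity. An orthonormal basis $(\psi_j)$ is called \emph{quantum ergodic} (QE) if
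$$
\lim_{N\to\infty}\frac1N\sum_{j=1}^N\Bigl|\langle A\psi_j,\psi_j\rangle-\int\sigma_A\,\dr\omega\Bigr|^2=0
$$
for all pseudodifferential observables $A$ of order zero. Here $\sigma_A$ is the principal symbol and $\omega$ is the normalised Liouville measure. Every eigenbasis is QE when the geodesic flow is ergodic \cite{Sh,Z1,CV1}, and the same holds for ergodic billiards \cite{GL,ZZ}.

Discontinuous metrics were treated by Jakobson, Safarov and Strohmaier \cite{JSS}; see also Colin de Verdi\`ere \cite{CV2}. Two families of transfer operators arise. The \emph{classical} operators $\Xc_t$ add the probabilities of the branches of a ray and form a Markov semigroup. The \emph{diagonal} operators $\Xd_t$ first add the amplitudes of those branches which recombine at the same point of phase space. The main result of \cite{JSS} is the following.

\begin{theorem}[{\cite[Theorem 8.1]{JSS}}]\label{t:jss}
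Suppose that
\begin{itemize}
\item[{\rm(A)}] the points from which some branch is dead-end, grazing or singular form a null set,
\end{itemize}
and that $\Xd_t$ is ergodic. Then every eigenbasis is QE.
\end{theorem}

A dead-end branch is one with infinitely many reflections or refractions in finite time. Condition (A) is hard to check, because a point may have uncountably many branches and a single bad one disqualifies it. It is known to fail for a related branching billiard \cite{SV1}, and it is also a hypothesis in the two-term Weyl law for such systems \cite{Iv}. The second hypothesis is not classical, since $\Xd_t$ involves phases and need not be a semigroup. One would prefer to assume only that $\Xc_t$ is ergodic. We settle both points.

Our main result, Theorem \ref{t:main}, requires no assumption on the rays. We define $\Xd_t$ for every discontinuous metric and show that its time average equals the largest quantum variance attained by an orthonormal basis of quasimodes. Thus \emph{$\Xd_t$ is ergodic if and only if every such basis is QE}, and in particular Theorem \ref{t:jss} holds without (A). This is a strict gain. Appendix \ref{s:dead} gives a surface with smooth interface on which $\Xd_t$ is ergodic and dead-end branches issue from an open set. That (A) might fail in this setting was suspected in \cite[Remark 3.2]{JSS}.

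We then ask whether classical ergodicity suffices. It does for a generic conformal change of any metric, because then $\Xd_t=\Xc_t$ (Theorem \ref{t:generic}). A statement of this kind was proved for two flat discs with a generic gluing in Colin de Verdi\`ere's appendix to \cite{JSS}. In general it does not. A Maxwell fish-eye lens in a flat torus is classically ergodic and satisfies (A), yet none of its eigenbases is QE (Theorem \ref{t:lens}). That example has many periodic rays, but excluding them does not restore the implication (Theorem \ref{t:cage}).

The converse in Theorem \ref{t:main} concerns quasimodes and cannot be stated for a single eigenbasis. In the two-disc example there are two ergodic components, exchanged by time reversal, and real eigenbases are QE. We do not characterise the systems whose exact eigenfunctions are QE.

The proof of the main theorem uses a parametrix only for short times $\delta$ and a single reflection. At each of $t/\delta$ steps we discard a set of measure $o(\delta)$. The triangle inequality would add the square roots of these measures, which is too much. We add the measures themselves, by a version of Sen's non-commutative union bound from quantum information theory \cite{Se}. The same estimate sums the possibly infinite series of interfering amplitudes.

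The parametrix and the local Weyl law for Fourier integral operators are taken from \cite{JSS}. For smooth metrics, the relation between ergodicity and near-diagonal matrix elements is due to Zelditch \cite{Z2} and Sunada \cite{Su}, and QE for quasimodes appears in \cite{Ga}. That an open set of periodic geodesics obstructs QE was observed by Zelditch (see his appendix to \cite{MO}); Corollary \ref{c:return} adapts this idea. For smooth metrics such a set also destroys ergodicity, whereas with ray splitting it need not.

\section{Setting: discontinuous metrics and observables}

We work in the setting of \cite[Section 2]{JSS}. Let $X$ be a compact manifold of dimension $n\ge2$ with piecewise smooth Lipschitz boundary, possibly empty. Let $Y\subset X$ be a piecewise smooth hypersurface with $\partial Y\subset\partial X$, such that cutting $X$ along $Y$ gives another compact manifold $M$ with piecewise smooth Lipschitz boundary. The metric $g$ is smooth on $M$ up to the boundary. Locally it induces two metrics $h_\pm$ on $Y$, one from each side.

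The Laplacian $\Delta\ge0$ is defined by the Dirichlet form of $g$ on $H^1(X)$ or $H^1_0(X)$, and is regarded as acting on half-densities. Let $(\phi_j)$ be an orthonormal eigenbasis, with $\Delta\phi_j=\mu_j^2\phi_j$ and $0\le\mu_1\le\mu_2\le\dots$. By Weyl's law, $\mu_j\sim c\,j^{1/n}$. We put $U(t)=e^{-it\sqrt\Delta}$.

Let $Z$ be the unit cosphere bundle of $M\setminus\partial M$, with normalised Liouville measure $\omega$. Let $\AC_0$ be the class of operators whose kernels are compactly supported in $(M\setminus\partial M)^2$. An \emph{observable} is an operator $cI+A_0$, where $A_0\in\AC_0$ is a classical pseudodifferential operator of order zero.

Let $P_N$ be the orthogonal projection onto the span of $\phi_1,\dots,\phi_N$. For a bounded operator $Q$ put
$$
\Lambda_N(Q)=\frac1N\sum_{j\le N}\langle Q\phi_j,\phi_j\rangle,\qquad
\|Q\|_\Lambda=\limsup_{N\to\infty}N^{-1/2}\|QP_N\|_{\HS},
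$$
and write $\Lambda(Q)=\lim\Lambda_N(Q)$ when the limit exists. The seminorm $\|\cdot\|_\Lambda$ vanishes on compact operators, and
\begin{equation}\label{e:cs}
\|Q_1Q_2\|_\Lambda\le\|Q_1\|\,\|Q_2\|_\Lambda,\qquad
\limsup_{N\to\infty}|\Lambda_N(Q_2^*Q_1)|\le\|Q_1\|_\Lambda\|Q_2\|_\Lambda .
\end{equation}

\begin{lem}\label{l:szego}
{\rm(i)} If $\|v_j\|+\|(\sqrt\Delta-\mu_j)v_j\|$ is bounded, then
$$\sum_{j\le N}\|(I-P_N)v_j\|^2=o(N).$$

{\rm(ii)} If $C$ is an observable, then $\|(I-P_N)CP_N\|_{\HS}^2=o(N)$, and $\|QC\|_\Lambda\le\|C\|\,\|Q\|_\Lambda$ for all bounded $Q$.
\end{lem}

\begin{proof}
(i) For $j\le(1-\eps)N$ we have $\|(I-P_N)v_j\|\le\mathrm{const}/(\mu_{N+1}-\mu_j)$, which tends to zero uniformly by Weyl's law. The other terms contribute $O(\eps N)$.

(ii) The commutator $[\Delta,C]\in\AC_0$ has order one, so $\|(\Delta-\mu_j^2)C\phi_j\|=O(1+\mu_j)$. Since $\mu_j|\mu_k-\mu_j|\le|\mu_k^2-\mu_j^2|$, part (i) applies to $v_j=C\phi_j$. It follows that
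$$\|QCP_N\|_{\HS}\le\|QP_N\|_{\HS}\|C\|+o(N^{1/2}).\qedhere$$
\end{proof}

\section{Ray-splitting billiards}

\subsection{Reflection and refraction}
Suppose that a unit speed geodesic reaches a regular point $y\in Y$ from the $+$ side, with tangential momentum $\eta\in T_y^*Y$. We call $(y,\eta)$ a \emph{vertex}. Put $\tau_\pm=(1-|\eta|^2_{h_\pm})^{1/2}$, taking the root in $i\R_+$ if $|\eta|_{h_-}>1$. Let $b$ be the ratio of the volume density of $h_+$ to that of $h_-$.

The reflected geodesic, and the refracted one if $\tau_->0$, leave $y$ with the same tangential momentum. Their coefficients are \cite[Lemma 5.3]{JSS}
\begin{equation}\label{e:fresnel}
\rho=\frac{b\tau_+-\tau_-}{b\tau_++\tau_-},\qquad
\kappa=\frac{2\sqrt{b\tau_+\tau_-}}{b\tau_++\tau_-}.
\end{equation}
If $\tau_->0$, then $\rho^2+\kappa^2=1$, and the coefficients for incidence from the other side are $-\rho$ and $\kappa$. If $\tau_-$ is imaginary, then $|\rho|=1$. At a vertex on $\partial X$ there is only a reflection, with coefficient $-1$ (Dirichlet) or $1$ (Neumann).

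We call the $-$ side \emph{slower} at $y$ if $h_->h_+$ as forms on $T_yY$. In that case every ray from the $+$ side can be refracted. Moreover $b<1$ and $\tau_+\le\tau_-$, so that
\begin{equation}\label{e:slow}
|\rho|\ge\frac{1-b}{1+b}>0 .
\end{equation}

\subsection{Billiard trajectories}
A \emph{ray} is a broken geodesic obtained by choosing a branch at each vertex, and its geodesic segments between vertices are its \emph{edges}. A \emph{trajectory} of duration $t$ is a ray $\gamma$, parametrised by $[0,t]$, which begins and ends in $Z$ and has finitely many vertices, all transversal, at regular points, and with $\tau_\pm\ne0$. It is \emph{periodic} if $t>0$ and $\gamma(t)=\gamma(0)$.

The \emph{amplitude} of $\gamma$ is
$$
a(\gamma)=i^{-m(\gamma)}\prod(\text{coefficients at the vertices of }\gamma),
$$
where $m(\gamma)$ is the number of conjugate points in $(0,t]$, counted with multiplicity. Its \emph{weight} is $|a(\gamma)|^2$.

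The nearby trajectories with the same sequence of reflections and refractions define a local homogeneous canonical transformation $\Phi_\gamma$, which preserves $\omega$. For fixed $t$, countably many such maps account for all trajectories. We shall often use that they preserve null sets.

\subsection{Short times}
Let $Z_\delta$ be the open set of $z\in Z$ such that every ray from $z$, followed for time $\delta$, is a trajectory with at most one vertex.

\begin{lem}\label{l:short}
$\omega(Z\setminus Z_\delta)=o(\delta)$ as $\delta\to0$.
\end{lem}

\begin{proof}
The points whose first collision is singular or grazing form a null set \cite[Remark 3.2]{JSS}. So do those whose first collision occurs exactly at time $\delta$.

Let $S$ be the set of unit covectors arriving at $\partial M$ at the remaining vertices, with its symplectic measure $\mathsf m$, which is finite. Describe a point of $Z$ by its first collision $v\in S$ and the time $s$ before it. In these coordinates $\omega$ is a constant multiple of $\dr\mathsf m\,\dr s$. Let $\ell(v)>0$ be the least time in which a geodesic leaving the vertex of $v$ returns to $\partial M$. Up to a null set, a point outside $Z_\delta$ has $s\le\delta$ and $\ell(v)\le\delta$. Hence
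$$\omega(Z\setminus Z_\delta)\le\mathrm{const}\cdot\delta\,\mathsf m\{\ell\le\delta\}=o(\delta).\qedhere$$
\end{proof}

\subsection{Classical dynamics}
Define
$$
\Xc_tf(z)=\sum_\gamma|a(\gamma)|^2f(\gamma(t)),
$$
where the sum is over all trajectories of duration $t$ from $z$. These operators form a semigroup. The next lemma says that dead ends have probability zero, even when (A) fails.

\begin{lem}\label{l:markov}
We have $\Xc_t1=1$ almost everywhere and $\int\Xc_tf\,\dr\omega=\int f\,\dr\omega$. Hence $\Xc_t$ is a contraction of $L^2(Z)$.
\end{lem}

\begin{proof}
The weights are the probabilities of disjoint events, so $\Xc_t1\le1$. Reversing a trajectory preserves its weight. With $J(x,\xi)=(x,-\xi)$, this gives
$$\int\Xc_tf\,\dr\omega=\int f\cdot(\Xc_t1)\circ J\,\dr\omega.$$
Put $\delta=t/k$ and $T=1_{Z_\delta}\Xc_\delta$. Then $T1=1_{Z_\delta}$, the operator $T$ does not increase integrals of non-negative functions, and $\Xc_t1\ge T^k1$. Therefore
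$$
\int(1-\Xc_t1)\,\dr\omega\le\sum_{l<k}\int T^l(1-1_{Z_\delta})\,\dr\omega\le k\,\omega(Z\setminus Z_{t/k}),
$$
which tends to zero as $k\to\infty$.
\end{proof}

\begin{definition}\label{d:erg}
A family of operators $\Xi_t$ is \emph{ergodic} if
$$\frac1T\int_0^T\langle\Xi_tf,f\rangle\,\dr t\to0\qquad(T\to\infty)$$
for every $f\in L^2(Z)$ of mean zero.
\end{definition}

By the mean ergodic theorem, $\Xc_t$ is ergodic if and only if its invariant functions are constant. This is in turn equivalent to the pointwise notion used in \cite{JSS}; see Appendix D there. All our examples rest on the following test.

\begin{lem}\label{l:test}
Let $X_0$ be a component of $M$ whose ordinary billiard flow is ergodic, and which is the slower side along its whole boundary. Suppose that from almost every point outside $X_0$ some ray of non-zero weight reaches $\partial X_0$. Then $\Xc_t$ is ergodic.
\end{lem}

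\begin{proof}
Let $f$ be invariant. By Lemma \ref{l:markov},
$$
\int\sum_\gamma|a(\gamma)|^2\,|f(\gamma(t))-f(z)|^2\,\dr\omega(z)=2\|f\|^2-2\,\mathrm{Re}\langle\Xc_tf,f\rangle=0 .
$$
So, for each $t$ and almost every $z$, the function $f$ has the same value at both ends of every trajectory of non-zero weight. By \eqref{e:slow}, trajectories reflected inside $X_0$ have non-zero weight. Hence $f$ equals a constant almost everywhere over $X_0$. Almost every other point is joined to $X_0$ by a trajectory of non-zero weight and rational duration, so $f$ equals the same constant there.
\end{proof}

\section{The unitary group}

\subsection{Representation by Fourier integral operators}\label{s:fio}
We quote two sets of facts from \cite{JSS}; see also \cite{SV2}. Their proofs do not involve (A).

First, let $V\in\AC_0$ be a Fourier integral operator (FIO) of order zero associated with a homogeneous canonical transformation $\Phi$. It has a single-valued symbol $s_V=i^{\Theta_\Phi}\sigma_V$, where $\Theta_\Phi$ is the index function \cite[Section 4.4]{JSS}. For observables $A$ and $C$ one has $s_{AVC}=(\sigma_A\circ\Phi)\,s_V\,\sigma_C$. By \cite[Theorem 6.2, Corollaries 6.4 and 6.5]{JSS}, $\Lambda(A)=\int\sigma_A\,\dr\omega$ and
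\begin{equation}\label{e:weyl}
\Lambda(V)=\int_{\{\Phi(z)=z\}}s_V\,\dr\omega,\qquad
\Lambda(V_2^*V_1)=\int_{\{\Phi_1=\Phi_2\}}s_{V_1}\overline{s_{V_2}}\,\dr\omega .
\end{equation}

Second, each trajectory $\gamma$ determines an FIO $U_\gamma$, defined microlocally near $\gamma(0)$, which is associated with $\Phi_\gamma$ and has $s_{U_\gamma}=a(\gamma)$. If $B\in\AC_0$ is an observable with conic support in $Z_\delta$, then modulo smoothing operators $BU(\delta)B$ is the finite sum of the corresponding operators $BU_\gamma B$ of duration $\delta$, patched by a microlocal partition of unity. See \cite[Theorem 5.1, Lemma 5.3 and Proposition 5.5]{JSS}.

The operator $U_\gamma$ is obtained by solving the wave equation microlocally along successive edges, with data at each vertex supplied by the boundary conditions. A microlocal solution along an edge is determined by its value at one time. Consequently $U_{\gamma_2}U_{\gamma_1}=U_\gamma$ microlocally when $\gamma$ is $\gamma_1$ followed by $\gamma_2$.

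\subsection{Truncated propagators}
Fix $t>0$ and an integer $k\ge1$, and put $\delta=t/k$. Choose $\beta\in C_0^\infty(Z_\delta)$ with $0\le\beta\le1$, and a self-adjoint observable $B\in\AC_0$ with symbol $\beta$ and conic support in $Z_\delta$. Define
$$
W=\bigl(BU(\delta)\bigr)^kB,\qquad
\eps(W)^2=(k+1)\int(1-\beta)\,\dr\omega .
$$
By Lemma \ref{l:short}, $\eps(W)$ can be made arbitrarily small. By Section \ref{s:fio}, $W$ is a finite sum of FIOs of order zero, modulo a compact operator. The sum of the symbols of those which take $z$ to $z'$ is
\begin{equation}\label{e:KW}
K_W(z,z')=\sum_{\gamma:\,z\to z'}a(\gamma)\prod_{l=0}^k\beta(\gamma(l\delta)),
\end{equation}
where $\gamma$ runs over the trajectories of duration $t$ from $z$ to $z'$. For each $z$, at most $2^k$ trajectories contribute.

\begin{pro}\label{p:union}
$\|U(t)-W\|_\Lambda\le\eps(W)$.
\end{pro}

\begin{proof}
The essential spectrum of $B$ lies in $[0,1]$. After changing $B$, and hence $W$, by a compact operator, we may assume that $0\le B\le I$.

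Put $B_l=U(-l\delta)BU(l\delta)$, so that $U(-t)W=B_k\cdots B_0$. For any vectors $u,v$,
\begin{multline*}
\langle(I-B_l)u,u\rangle+\langle B_lv,v\rangle-\|(I-B_l)u+B_lv\|^2\\
=\langle B_l(I-B_l)(u-v),u-v\rangle\ge0 .
\end{multline*}
Let $v_l=\phi_j-B_l\cdots B_0\phi_j$ and $v_{-1}=0$. Then $v_l=(I-B_l)\phi_j+B_lv_{l-1}$, and so
$$
\|v_l\|^2\le\langle(I-B_l)\phi_j,\phi_j\rangle+\|v_{l-1}\|^2 .
$$
(For projections, this induction is the one in \cite{Se}.) Since $\phi_j$ is an eigenvector of $U(l\delta)$, the first term on the right does not depend on $l$. Thus
$$
\|(U(t)-W)\phi_j\|^2=\|v_k\|^2\le(k+1)\langle(I-B)\phi_j,\phi_j\rangle .
$$
Now average over $j$ and use $\Lambda(I-B)=\int(1-\beta)\,\dr\omega$.
\end{proof}

\section{Local Weyl asymptotics and the diagonal dynamics}

Let $R_t$ be the set of pairs $(z,z')$ joined by a trajectory of duration $t$. It is a countable union of graphs, and we give it the measure $\int\sum_{z'}\dr\omega(z)$. Functions on $R_t$ are extended by zero to all pairs.

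Infinitely many trajectories might join the same pair, so the sum of their amplitudes needs a definition. Let $u_{t,k}(z,z')$ be the finite sum of $a(\gamma)$ over the trajectories of duration $t$ from $z$ to $z'$ such that $\gamma(lt/k)\in Z_{t/k}$ for $0\le l\le k$.

\begin{theorem}\label{t:weyl}
For each $t>0$ the functions $u_{t,k}$ converge in $L^2(R_t)$ to a function $u_t$. The \emph{diagonal transfer operator}
$$
\Xd_tf(z)=\sum_{z'}|u_t(z,z')|^2f(z')
$$
satisfies $\Xd_t1=1$ and $\int\Xd_tf\,\dr\omega=\int f\,\dr\omega$, and so is a contraction of $L^2(Z)$. For all observables $A$ and $C$,
\begin{align}
\Lambda\bigl(C^*U(-t)AU(t)\bigr)&=\langle\Xd_t\sigma_A,\sigma_C\rangle,\label{e:corr}\\
\Lambda\bigl(U(t)A\bigr)&=\int u_t(z,z)\,\sigma_A(z)\,\dr\omega(z).\label{e:return}
\end{align}
\end{theorem}

\begin{proof}
Let $W$ and $W'$ be truncated propagators for the same $t$, with arbitrary $(k,\beta)$ and $(k',\beta')$. By \eqref{e:weyl} and \eqref{e:KW},
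\begin{align}
\Lambda(C^*W'^*AW)&=\int\overline{\sigma_C(z)}\sum_{z'}\sigma_A(z')K_W(z,z')\overline{K_{W'}(z,z')}\,\dr\omega(z),\label{e:W1}\\
\Lambda(WA)&=\int K_W(z,z)\,\sigma_A(z)\,\dr\omega(z).\label{e:W2}
\end{align}
Taking $A=C=I$ in \eqref{e:W1} and using Proposition \ref{p:union}, we get
$$
\|K_W-K_{W'}\|_{L^2(R_t)}=\|W-W'\|_\Lambda\le\eps(W)+\eps(W').
$$
As $\beta$ increases to $1_{Z_{t/k}}$, we have $K_W\to u_{t,k}$ in $L^2(R_t)$ by dominated convergence. At the same time $\eps(W)^2\to(k+1)\,\omega(Z\setminus Z_{t/k})$, and this tends to zero as $k\to\infty$. Hence $(u_{t,k})$ is a Cauchy sequence, and its limit satisfies $\|K_W-u_t\|_{L^2(R_t)}\le\eps(W)$.

Now take $W'=W$ and let $\eps(W)\to0$. The right hand sides of \eqref{e:W1} and \eqref{e:W2} tend to those of \eqref{e:corr} and \eqref{e:return}. On the left, Lemma \ref{l:szego} gives $\|(U(t)-W)C\|_\Lambda\le\|C\|\,\eps(W)$. So, by \eqref{e:cs}, replacing $W$ by $U(t)$ changes the averages $\Lambda_N$ by $O(\eps(W))$ for large $N$. This proves both formulae.

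Finally, \eqref{e:corr} with $A=I$ gives $\Xd_t1=1$, and with $C=I$ it gives the preservation of integrals.
\end{proof}

\begin{rem}\label{r:finite}
For almost every $z$, no trajectory from $z$ has a vertex at a time in $t\mathbb Q$. Each trajectory from such a point contributes to $u_{t,k}$ for all large $k$. Hence $u_t(z,z')=\sum_{\gamma:z\to z'}a(\gamma)$ for almost every pair joined by only finitely many trajectories.

In particular, under (A) our $\Xd_t$ is the operator of \cite[Definition 7.4]{JSS}. Also, $\Xd_t=\Xc_t$ if almost no pair is joined by two different trajectories of duration $t$.
\end{rem}

\section{Diagonal ergodicity is equivalent to quantum ergodicity of quasimodes}

We call an orthonormal basis $(\psi_j)$ a \emph{basis of quasimodes} if
$$\|(\sqrt\Delta-\mu_j)\psi_j\|\to0\qquad(j\to\infty).$$
Every eigenbasis is one. For an observable $A$ put $A^\circ=A-\int\sigma_A\,\dr\omega$, and for a function $f$ put $f^\circ=f-\int f\,\dr\omega$.

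\begin{theorem}\label{t:main}
For every discontinuous metric and every $f\in L^2(Z)$ the limit
$$
\VC(f)=\lim_{T\to\infty}\frac1T\int_0^T\langle\Xd_tf^\circ,f^\circ\rangle\,\dr t
$$
exists. For every observable $A$ and every basis of quasimodes,
\begin{equation}\label{e:main}
\limsup_{N\to\infty}\frac1N\sum_{j\le N}|\langle A^\circ\psi_j,\psi_j\rangle|^2\le\VC(\sigma_A).
\end{equation}
If $A$ is self-adjoint, equality holds for some basis of quasimodes. The following are equivalent:
\begin{enumerate}
\item[(a)] $\Xd_t$ is ergodic;
\item[(b)] every basis of quasimodes is QE;
\item[(c)] for every observable $A$,
$$
\lim_{\eps\to0}\,\limsup_{N\to\infty}\frac1N\sum_{j\le N}\ \sum_{k:\,|\mu_k-\mu_j|\le\eps}|\langle A^\circ\phi_j,\phi_k\rangle|^2=0 .
$$
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $A=A^\circ$. Write $A_{jk}=\langle A\phi_j,\phi_k\rangle$.

\subsubsection*{Step 1}
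Consider the positive measures
$$
\nu_N=\frac1N\sum_{j\le N}\sum_k|A_{jk}|^2\,\delta_{\mu_k-\mu_j}.
$$
We have $\int e^{its}\,\dr\nu_N(s)=\Lambda_N(A^*U(-t)AU(t))$. By \eqref{e:corr}, for $t\ge0$ this converges to $\langle\Xd_t\sigma_A,\sigma_A\rangle$, and for $-t$ it converges to the complex conjugate.

The limit is continuous at $t=0$. Indeed, $\Xd_t$ acts as the geodesic flow at points which do not reach $\partial M$ within time $t$, and $|\Xd_t\sigma_A|\le\sup|\sigma_A|$. By L\'evy's continuity theorem, $\nu_N$ converges weakly to a finite measure $\nu$ with this Fourier transform. Consequently $\VC(\sigma_A)$ exists and
\begin{equation}\label{e:atom}
\VC(\sigma_A)=\nu(\{0\})=\lim_{\eps\to0}\limsup_{N\to\infty}\nu_N([-\eps,\eps]).
\end{equation}
Symbols of observables are dense in $L^2(Z)$, and $\|\Xd_t\|\le1$. Therefore $\VC$ exists on all of $L^2(Z)$ and is a bounded non-negative quadratic form. Now \eqref{e:atom} shows that (a) and (c) are equivalent.

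\subsubsection*{Step 2}
Let $(\psi_j)$ be a basis of quasimodes, and put
$$A_T=\frac1T\int_0^TU(-t)AU(t)\,\dr t.$$
Since $\|U(t)\psi_j-e^{-it\mu_j}\psi_j\|\le|t|\,\|(\sqrt\Delta-\mu_j)\psi_j\|$, for fixed $T$ we have
$$
|\langle A\psi_j,\psi_j\rangle|=|\langle A_T\psi_j,\psi_j\rangle|+o(1)\le\|A_T\psi_j\|+o(1).
$$
Let $P_N'$ be the projection onto the span of $\psi_1,\dots,\psi_N$. By Lemma \ref{l:szego}(i),
$$\|P_N-P_N'\|^2_{\HS}=2\sum_{j\le N}\|(I-P_N)\psi_j\|^2=o(N).$$
So the left hand side of \eqref{e:main} is at most
$$
\lim_{N\to\infty}\frac1N\|A_TP_N\|_{\HS}^2=\int\Bigl|\frac{e^{iTs}-1}{Ts}\Bigr|^2\dr\nu(s).
$$
As $T\to\infty$ this tends to $\nu(\{0\})$. This proves \eqref{e:main}, and shows that (a) implies (b).

\subsubsection*{Step 3}
Let $A$ be self-adjoint. Given an integer $l\ge1$ and $\theta\in[0,1)$, write $j\sim k$ if $l\mu_j+\theta$ and $l\mu_k+\theta$ have the same integer part. The set of $\theta$ for which $j\sim k$ has measure $(1-l|\mu_j-\mu_k|)_+$. By Step 1 and Lemma \ref{l:szego}(ii),
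$$
\int_0^1\frac1N\sum_{j,k\le N,\ j\sim k}|A_{jk}|^2\,\dr\theta\ \longrightarrow\ \int(1-l|s|)_+\,\dr\nu(s)\ \ge\ \VC(\sigma_A).
$$
Starting from $N_0=0$, we can therefore choose $N_l>lN_{l-1}$ and $\theta_l$ for which the integrand on the left is at least $\VC(\sigma_A)-1/l$. Deleting the terms with $j\le N_{l-1}$ or $k\le N_{l-1}$ lowers it by at most $2\|A\|^2/l$.

Split the indices $N_{l-1}<j\le N_l$ into classes of the relation $\sim$. In the span of the $\phi_j$ of each class, choose an orthonormal basis $\psi_j$, with the same indices, which diagonalises the compression of $A$. Then $\|(\sqrt\Delta-\mu_j)\psi_j\|\le1/l$. The sum of $|\langle A\psi_j,\psi_j\rangle|^2$ over a class equals the sum of $|A_{jk}|^2$ over all pairs in that class. Hence
$$
\frac1{N_l}\sum_{j\le N_l}|\langle A\psi_j,\psi_j\rangle|^2\ge\VC(\sigma_A)-\frac{1+2\|A\|^2}{l},
$$
and equality holds in \eqref{e:main}.

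In particular, (b) implies that $\VC$ vanishes on the real functions in $C_0^\infty(Z)$. Being bounded and non-negative, it then vanishes identically, which is (a).
\end{proof}

\begin{rem}
Ergodicity in \cite[Definition 7.8]{JSS} means that, for bounded $f$, the means $2T^{-2}\int_0^T\int_0^t\Xd_sf\,\dr s\,\dr t$ converge almost everywhere to $\int f\,\dr\omega$. Pairing with $f^\circ$ shows that this implies (a). So Theorem \ref{t:main} contains Theorem \ref{t:jss}.
\end{rem}

\section{Classical ergodicity and quantum ergodicity}

\subsection{Generic metrics}
For an open set $\Omega\subset M\setminus\partial M$, let $\FC(\Omega)$ be the closure of $C_0^\infty(\Omega)$ in the $C^\infty$ topology. It is a separable Fr\'echet space whose elements vanish to infinite order on $\partial M$. The following theorem is proved in Appendix \ref{s:generic}.

\begin{theorem}\label{t:generic}
For every $g$ there is a residual set of $w\in\FC(M\setminus\partial M)$ for which the metric $e^{2w}g$ has $\Xd_t=\Xc_t$ for all $t$. For these metrics, $\Xc_t$ is ergodic if and only if every basis of quasimodes is QE.
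\end{theorem}

\subsection{Counterexamples}
Formula \eqref{e:return} gives an obstruction which applies to exact eigenfunctions.

\begin{cor}\label{c:return}
For every eigenbasis, every observable $A$ and every $t>0$,
$$
\liminf_{N\to\infty}\frac1N\sum_{j\le N}|\langle A^\circ\phi_j,\phi_j\rangle|\ \ge\ \Bigl|\int u_t(z,z)\,\sigma_A^\circ(z)\,\dr\omega(z)\Bigr| .
$$
So if some eigenbasis is QE, then for each $t$ the return amplitude $u_t(z,z)$ is almost everywhere independent of $z$.
\end{cor}

\begin{proof}
We have $\langle U(t)A^\circ\phi_j,\phi_j\rangle=e^{-it\mu_j}\langle A^\circ\phi_j,\phi_j\rangle$. Now apply \eqref{e:return}.
\end{proof}

\begin{theorem}\label{t:lens}
Let $n\ge2$ and $X=\R^n/6\Z^n$. Give $X$ the metric $(1+|x|^2)^{-2}|\dr x|^2$ in the unit ball $L$ and the flat metric $|\dr x|^2$ outside it. Then {\rm(A)} holds and $\Xc_t$ is ergodic, but no eigenbasis is QE. More precisely, let $\chi\in C_0^\infty(X\setminus\overline L)$ have mean value $\langle\chi\rangle$. Then for every eigenbasis
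$$
\liminf_{N\to\infty}\frac1N\sum_{j\le N}\Bigl|\int_X\chi\,|\phi_j|^2-\langle\chi\rangle\Bigr|\ \ge\ \frac{\mathrm{Vol}\,L}{9\,\mathrm{Vol}\,X}\,|\langle\chi\rangle| .
$$
\end{theorem}

\begin{proof}
The lens $L$ is a hemisphere of radius $1/2$. Every edge inside it has length $\pi/2$ and joins antipodal points of $Y=\partial L$. Every edge outside it has length at least $4$. So there are no dead ends, and (A) holds.

The exterior $X_0$ is the slower side, with $b=2^{1-n}$. Its billiard flow is that of a flat torus with one spherical scatterer, and is ergodic \cite{Si,SC,BCST}. Every geodesic in $L$ reaches $Y$. By Lemma \ref{l:test}, $\Xc_t$ is ergodic.

A periodic trajectory which meets $X_0$ has duration at least $4$. So the only periodic trajectories of duration $\pi$ stay in $L$, and exactly one passes through almost every $z$ over $L$. It is reflected twice, with the same coefficient $\rho(z)$, and has two conjugate points of multiplicity $n-1$. By Remark \ref{r:finite},
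$$
u_\pi(z,z)=(-1)^{n-1}\rho(z)^2\ \text{ over }L,\qquad u_\pi(z,z)=0\ \text{ over }X_0 .
$$
By \eqref{e:slow}, $\rho^2\ge1/9$. Apply Corollary \ref{c:return} to multiplication by $\chi$.
\end{proof}

One might hope that periodic rays are the only obstruction. The next theorem, proved in Appendix \ref{s:cage}, shows that they are not.

\begin{theorem}\label{t:cage}
There is a closed surface, with a metric discontinuous across a smooth closed hypersurface $Y$, such that $\Xc_t$ is ergodic, the points lying on periodic trajectories of non-zero weight form a null set, and no eigenbasis is QE.
\end{theorem}

\appendix

\section{Proof of Theorem \ref{t:generic}}\label{s:generic}

We prove a statement with a parameter, which is also needed in Appendix \ref{s:cage}. Let $g_\alpha$ be metrics on $M$ depending smoothly on $\alpha$ in an open interval $\mathcal I$. Let $\Omega\subset M\setminus\partial M$ be open, and put $\mathcal P=\mathcal I\times\FC(\Omega)$. We identify the unit cosphere bundles of all the metrics $e^{2w}g_\alpha$ by rescaling covectors. For a trajectory $\gamma$, write $L_\gamma(\zeta)=\int_\gamma\zeta$ for the integral with respect to arc length.

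\begin{pro}\label{p:generic}
There is a $G_\delta$ set $\GC\subset\mathcal P$, dense in every slice $\{\alpha\}\times\FC(\Omega)$, such that for $(\alpha,w)\in\GC$ the metric $e^{2w}g_\alpha$ has the following properties.
\begin{enumerate}
\item[(i)] From almost every $z$, no periodic trajectory that meets $\Omega$ can be reached.
\item[(ii)] For almost every $z$, any two trajectories $\gamma,\gamma'$ from $z$ with the same duration and end point satisfy $L_\gamma(\zeta)=L_{\gamma'}(\zeta)$ for all $\zeta\in C_0^\infty(\Omega)$.
\end{enumerate}
\end{pro}

The proof uses the following fact, which holds for every metric.

\begin{lem}\label{l:reverse}
From almost every $z$ one cannot reach both a point $z_1$ and its reverse $Jz_1$.
\end{lem}

\begin{proof}
Use a countable family of local transversals to the geodesic flow. They are symplectic manifolds of dimension $2n-2>0$. Trajectories define countably many local symplectic maps between them, whereas $J$ is antisymplectic. Two smooth maps have the same differential at almost every point where they agree. So an equation $P_1(z)=JP_2(z)$ between such maps holds only on a null set.
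\end{proof}

\begin{proof}[Proof of Proposition \ref{p:generic}]
\emph{A reduction.} Let $\Sigma$ be a manifold and $E\subset\mathcal P\times\Sigma$ a locally closed set. Suppose there is $\zeta\in C_0^\infty(\Omega)$ such that, for every $(\alpha,w)$,
\begin{equation}\label{e:null}
\{(s,z)\in\R\times\Sigma:(\alpha,w+s\zeta,z)\in E\}\quad\text{is a null set.}
\end{equation}
Then the parameters for which the section of $E$ is null form a $G_\delta$ set, dense in every slice. Indeed, $E$ is a countable union of closed sets, each contained in the product of $\mathcal P$ with a compact set. For each of these, the measure of the section is upper semicontinuous in the parameter. Density follows from Fubini's theorem.

By Baire's theorem it is enough to cover the exceptions to (i) and (ii) by countably many such sets $E$, apart from the null set of Lemma \ref{l:reverse}. We let $\zeta$ run through a countable dense family.

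Consider a smooth family of trajectories for the metrics $e^{2(w+s\zeta)}g_\alpha$, with initial point $(x,\xi)$, end point $(x',\xi')$ and duration $t$. The first variation formula for length gives
\begin{equation}\label{e:var}
\dr t=\xi'\cdot\dr x'-\xi\cdot\dr x+L_\gamma(\zeta)\,\dr s .
\end{equation}
The terms at the vertices cancel, because the tangential momentum is conserved.

\emph{Property {\rm(ii)}.} By prolonging both trajectories slightly, we may assume that their duration $t$ is rational. Fix $t$, $\zeta$ and two finite sequences of reflections and refractions. Let $E$ be the set of $(\alpha,w,z)$ for which both trajectories exist, have the same end point, and satisfy $L_\gamma(\zeta)\ne L_{\gamma'}(\zeta)$. This set is locally closed.

For fixed $z$, formula \eqref{e:var} gives $\xi'\cdot\partial_sx'=-L_\gamma(\zeta)$, and similarly for $\gamma'$. At a point of $E$ the two end points therefore have different $s$-derivatives. So they coincide only for isolated values of $s$, and \eqref{e:null} holds.

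\emph{Property {\rm(i)}.} It suffices to show that the points over $\Omega$ which lie on periodic trajectories form a null set. After cutting out loops, such a point lies on a periodic trajectory $\gamma$ which passes through no point of $Z$ twice. By Lemma \ref{l:reverse} we may also assume that $\gamma$ contains no pair $z_1,Jz_1$. Its projection to $M$ then has finitely many self-intersections, so it passes exactly once through some $x\in\Omega$.

Take a transversal $\Sigma$ to $\gamma$ away from $x$, and let $P$ be the return map along $\gamma$. Let $L(z)$ be the integral of $\zeta$ along the nearby trajectory from $z\in\Sigma$ to $P(z)$. Some variation of $z$ produces a Jacobi field with non-zero normal part at $x$. Choose $\zeta$ supported near $x$ and vanishing on $\gamma$, with non-negative derivative along this field which is positive at $x$. Then $\dr_zL\ne0$, and this persists if $\zeta$ is replaced by a nearby member of our countable family.

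It is thus enough to consider countably many locally closed sets
$$E=\{(\alpha,w,z):P(z)=z,\ \dr_zL\ne0\}.$$
Fix $(\alpha,w)$ and let $\tilde P(s,z)=(s,P(s,z))$. Regard $\vartheta=\xi\cdot\dr x$ as a form on $\R\times\Sigma$. Differentiating \eqref{e:var} gives
$$
\dr_zL\wedge\dr s=\dr\vartheta-\tilde P^*\dr\vartheta .
$$
At almost every fixed point of $\tilde P$ its differential is the identity, and there $\dr_zL=0$. This proves \eqref{e:null}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:generic}]
Apply Proposition \ref{p:generic} with $g_\alpha=g$ and $\Omega=M\setminus\partial M$. Let $z$ lie outside the null sets of that proposition and of Lemma \ref{l:reverse}. Suppose that $\gamma\ne\gamma'$ are trajectories from $z$ with the same duration and end point. Let them first separate at the vertex $v$, at time $t_0$, and let $e$ be the edge taken there by $\gamma$.

By (ii), the two trajectories have the same projection to $M$. So $\gamma'$ also runs along an initial part of $e$, and by Lemma \ref{l:reverse} it does so in the same direction. If this happens before $t_0$, then $\gamma$ passes twice through the same point of $Z$. If it happens after $t_0$, then $\gamma'$ returns to $v$, and the part between its two visits closes up by a reflection or a refraction. In both cases a periodic trajectory can be reached from $z$, contrary to (i).

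Hence $\Xd_t=\Xc_t$ by Remark \ref{r:finite}. The last assertion follows from Theorem \ref{t:main}.
\end{proof}

\section{Proof of Theorem \ref{t:cage}}\label{s:cage}

We build a Mach--Zehnder interferometer into a closed beam. Classical particles escape through one of its exits, while the waves going to that exit cancel.

\subsection{The surface}
Let $s\in\R/2\pi\Z$ be arc length on the equator of the unit sphere. Choose a diffeomorphism $\chi$ of the equator with
$$
\chi(s+\pi)=\chi(s)+\pi,\qquad\chi(0)=0,\qquad\chi'(0)>1,
$$
and $\chi(s)=s$ for $\frac1{10}\le s\le\pi-\frac1{10}$. Glue the point $s$ of the northern hemisphere to the point $\chi(s)$ of the southern one. The resulting metric is smooth except on two short antipodal arcs.

We describe vertices on the equator by the northern coordinates $(s,\eta)$. A geodesic leaving $(s,\eta)$ into \emph{either} hemisphere returns after time $\pi$ at $(s+\pi,\eta)$. The coefficients \eqref{e:fresnel} at these two vertices are equal.

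Put $v_0=(0,\frac12)$ and $v_1=(\pi,\frac12)$. Both $\rho$ and $\kappa$ are non-zero there. Let $e_\pm$ be the northern and southern edges from $v_0$ to $v_1$, and let $f_\pm$ be those from $v_1$ to $v_0$. Let $\Gamma$ be the union of the three semicircles $e_+$, $e_-$ and $f_+$.

Let $D$ be the union of the closed discs of radius $1/4$ about $s=0$ and $s=\pi$. Complete each of the two arcs to a smooth closed curve inside $D$, transversal to $\Gamma$, and include these curves in $Y$. On their added parts $\rho=0$ and $\kappa=1$, so rays of non-zero weight cross them unchanged.

Let $X_1$ be a thin neighbourhood of $D\cup\Gamma$ with smooth boundary. It consists of two discs joined by three strips. Let $X_0$ be a connected compact hyperbolic surface with long geodesic boundary components, one for each component of $\partial X_1$. Glue $X_0$ to $X_1$ by homotheties of the boundary circles, so that $X_0$ is the slower side, and include these circles in $Y$. This is our surface $X$. The billiard flow of $X_0$ is ergodic, since it is a factor of the geodesic flow on the double \cite{Ho}.

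In Fermi coordinates on the strip about $f_+$, the metric is $\dr y^2+\cos^2y\,\dr x^2$. Replace $\dr x$ by $(1+\alpha\theta(x))\,\dr x$, where $\theta$ has integral one and is supported near the middle of the strip. This defines $g_\alpha$. The curvature stays equal to one, and $f_+$ now has length $\pi+\alpha$.

Let $\Omega\subset X_1$ be an open collar of $\partial X_1$ whose closure misses $D\cup\Gamma$. We consider the metrics $e^{2w}g_\alpha$ for $(\alpha,w)$ in a small open neighbourhood $\UC$ of the origin in $\R\times\FC(\Omega)$.

\subsection{Classical dynamics}
We first choose $X_1$ thin enough, and then $\UC$ small enough. A ray of non-zero weight has at most one vertex on the two arcs during each visit to $D$. Within a bounded time it therefore either reaches $\partial X_1$ or runs along a strip. In the second case it is $C^1$-close to one of $e_+,e_-,f_+$ or their reverses. Unless it then reaches $\partial X_1$, it arrives at a vertex near $v_0$, $v_1$ or their reverses.

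From there, at most two choices of branch lead to an edge close to $f_-$ or its reverse, and this edge reaches $\partial X_1$. By Lemma \ref{l:test}, $\Xc_t$ is ergodic for all parameters in $\UC$.

The same description shows that a periodic trajectory of non-zero weight in $X_1\setminus\Omega$ alternates between edges near $e_\pm$ and edges near $f_+$, or does so in reverse. The edges near $e_+$ and $e_-$ join the same vertices in the same time, so we may replace the latter by the former. After unfolding the reflections, the trajectory becomes a closed geodesic near $y=0$ on the cylinder
\begin{equation}\label{e:cyl}
\dr y^2+\cos^2y\,\dr x^2,\qquad x\in\R/(2\pi+\alpha)\Z .
\end{equation}
If $\alpha/2\pi$ is irrational, the only such geodesic is $y=0$. If $\alpha=2\pi p/q$, all geodesics near $y=0$ close up after $q$ turns, at time $T=2\pi(p+q)$.

Let $\GC$ be given by Proposition \ref{p:generic}. A periodic trajectory which misses $\Omega$ lies in $X_1\setminus\Omega$ or in $X_0$, and those in $X_0$ form a countable family. So for parameters in $\GC\cap\UC$ we have:
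\begin{enumerate}
\item[(1)] almost no point over $X_0$ lies on a periodic trajectory;
\item[(2)] if $\alpha/2\pi$ is irrational, almost no point of $Z$ lies on a periodic trajectory of non-zero weight.
\end{enumerate}

\subsection{Interference}
Let $O\subset Z$ be a small neighbourhood of a point of $f_+$ lying outside $D$ and outside the stretched part. On the cylinder \eqref{e:cyl}, geodesics which start close to $y=0$ remain close to it. We can therefore choose $O$, independently of the parameters, so that rays of non-zero weight from $O$ avoid $\Omega$ until they take an edge near $f_-$.

Consider one passage from a vertex near $v_0$ to a vertex near $v_1$. The routes near $e_+$ and $e_-$ take the same time and define the same canonical transformation. They also contribute the same number of conjugate points, since a non-zero normal Jacobi field vanishes exactly once on a half-open edge of length $\pi$ and curvature one. The sums of the products of coefficients over the two routes are
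$$
\rho\cdot\rho+\kappa\cdot\kappa=1\ \text{ for the exit }f_+,\qquad
\rho\cdot\kappa+\kappa\cdot(-\rho)=0\ \text{ for the exit }f_- .
$$

Let $\alpha=2\pi p/q$, $T=2\pi(p+q)$ and $z\in O$. The trajectories from $z$ which at some time take the exit $f_-$ cancel in pairs: switch the route in the first passage that ends in this exit. For almost every $z$ and all large $k$, this pairing respects the truncation in $u_{T,k}$. Indeed, apart from the vertices themselves and the points which reach one at time exactly $T/k$, all points on both routes lie in $Z_{T/k}$.

The remaining $2^q$ trajectories of non-zero weight return to $z$ at time $T$, each with $2(p+q)$ conjugate points. Hence
\begin{equation}\label{e:one}
u_T(z,z)=(-1)^{p+q}\quad\text{for almost all }z\in O .
\end{equation}

Fix an observable $A$ with symbol $\sigma_1-\sigma_0$, where $\sigma_1\ge0$ is supported in $O$, $\sigma_0\ge0$ is supported over $X_0$, and both have the same positive integral. The metric near their supports does not depend on the parameters. So $A^\circ=A$ throughout $\UC$, and there is $c>0$ with $\int\sigma_1\,\dr\omega>c$ throughout $\UC$. By \eqref{e:return}, \eqref{e:one} and (1),
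\begin{equation}\label{e:big}
|\Lambda(U(T)A)|>c\quad\text{if }(\alpha,w)\in\GC\cap\UC\text{ and }\alpha\in2\pi\mathbb Q .
\end{equation}

\subsection{Passage to irrational $\alpha$}
Let $\UC_m$ be the set of parameters in $\UC$ for which there are $t>0$ and $N\ge m$ with
$$\mu_N<\mu_{N+1}\qquad\text{and}\qquad|\Lambda_N(U(t)A)|>c.$$
When $\mu_N<\mu_{N+1}$, the number $\Lambda_N(U(t)A)=N^{-1}\mathrm{Tr}(P_NU(t)A)$ does not depend on the eigenbasis. The Dirichlet forms have a common domain, and their coefficients and the volume densities vary continuously in $L^\infty$. So the resolvent is norm continuous in the parameters, and $\UC_m$ is open. By \eqref{e:big} it is dense in $\UC$.

By Baire's theorem there is $(\alpha,w)\in\GC\cap\bigcap_m\UC_m$ with $\alpha/2\pi$ irrational. For this metric $\Xc_t$ is ergodic and (2) holds. For every eigenbasis,
$$\frac1N\sum_{j\le N}|\langle A\phi_j,\phi_j\rangle|>c$$
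for infinitely many $N$. So no eigenbasis is QE. \qed

\section{An example where QE holds and (A) fails}\label{s:dead}

\begin{pro}\label{p:dead}
There is a closed surface, with a metric discontinuous across a smooth closed hypersurface, such that $\Xd_t$ is ergodic and dead-end rays issue from every point of a non-empty open subset of $Z$.
\end{pro}

\begin{proof}
\emph{The surface.} Let $X_1$ be the Euclidean unit disc, with boundary arc length $s$. Let $K\subset\R^2$ be a smooth non-convex domain, strictly star-shaped about the origin, with perimeter greater than $2\pi$. Put $X_2=\{|x|\le R\}\setminus K$ for some large $R$.

Glue $\partial X_1$ to $\partial K$ so that $s=0$ goes to a point of negative curvature, and so that $X_2$ induces the metric $e^{2r(s)}\dr s^2$. Here $r$ is smooth, $r>0$ for $s\ne0$, and
$$
r(s)=e^{-1/s}\,(2+\sin s^{-3})\quad\text{for small }s>0 .
$$
Glue the circle $|x|=R$ by a homothety to a hyperbolic surface $X_0$ with a single, longer, geodesic boundary. Finally, multiply the metric by $e^{2w}$, where $w$ is small and lies in the residual set of Theorem \ref{t:generic}. This changes neither the metrics induced on the boundaries nor their geodesic curvatures.

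\emph{Ergodicity.} The function $|x|^2$ remains strictly convex on $X_1$ and $X_2$. So every geodesic in $X_1$ reaches the boundary, where it can be refracted into $X_2$.

In $X_2$, follow the reflected ray, which has non-zero weight for almost every starting point. The derivative of $|x|^2$ along it increases at a definite rate on each edge. It does not decrease at reflections from $\partial K$, because $K$ is star-shaped. Hence the ray reaches $\partial X_0$.

The double of $X_0$ is still smooth and negatively curved, so the billiard flow of $X_0$ is ergodic \cite{Ho}. By Lemma \ref{l:test} and Theorem \ref{t:generic}, $\Xd_t=\Xc_t$ is ergodic.

\emph{Dead ends.} Near $s=0$, both $X_1$ and $X_2$ are strictly convex. Consider vertices with small $s>0$, at which the rays move in the direction of decreasing $s$ and make small angles $\vartheta_1,\vartheta_2$ with the interface on the two sides. By the law of refraction, $\cos\vartheta_2=e^{-r}\cos\vartheta_1$. The quantities $y_i=-e^{1/s}\log\cos\vartheta_i$ therefore satisfy
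\begin{equation}\label{e:y}
y_2=y_1+2+\sin s^{-3}.
\end{equation}

By strict convexity, an edge in $X_i$ has length comparable to $\vartheta_i$. It decreases $s$ by an amount $d$ comparable to $\vartheta_i$, and ends at the angle $\vartheta_i+O(\vartheta_i^2)$. As long as $1\le y_1\le7$, the step $d$ is thus comparable to $e^{-1/(2s)}$, and the edge multiplies $y_i$ by $1+(s^{-2}+O(1))\,d$.

A period of $\sin s^{-3}$ has length comparable to $s^4$, which is much larger than $d$. So travelling in $X_i$ for at most one period increases $y_i$, and does so by $O(s^2)$.

At the first vertex after each minimum of $\sin s^{-3}$, choose the branches as follows.
\begin{itemize}
\item If $y_1\le5$, stay in $X_1$ until the next minimum.
\item If $y_1>5$, travel in $X_2$ until the first vertex after the next maximum, and then in $X_1$ until the next minimum.
\end{itemize}
In the first case $y_1$ increases by $o(1)$. In the second it decreases by $2+o(1)$, by \eqref{e:y}. Hence if $2\le y_1\le6$ at the start of one period, the same holds at the start of the next, and $1\le y_1\le7$ in between.

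The ray therefore has infinitely many vertices, with $s$ decreasing to $0$. Its total length is comparable to the initial value of $s$, so it is a dead end. The construction applies to all initial vertices with small $s>0$ and $3<y_1<4$. These form an open set, and so do the points of $Z$ on the edges arriving at them.
\end{proof}

\end{document}
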